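# A short proof that p-permutation equivalences preserve the local structure of blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltje and Perepelitsky proved that the Brauer pairs of a $p$-permutation equivalence form an ideal whose maximal elements are conjugate, and that a maximal element identifies the defect groups and fusion systems of the two blocks. We give a short proof from textbook facts. A single comparison of character norms replaces their calculus of extended tensor products and homomorphism functors. Applied to sums of Hermitian squares, the same argument shows at the outset that a one-sided equivalence is two-sided. We also deduce their other main theorems.

## 1. Introduction

Let $G,H$ be finite groups. Let $\mathcal O$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and residue field $k$ of characteristic $p$. Assume that $\mathcal O$ contains a root of unity of order $\exp(G\times H)$. Blocks and $p$-permutation modules lift uniquely from $k$ to $\mathcal O$, so the statements below over $k$ and over $\mathcal O$ are equivalent. We work over $k$, and use the same letter for a block idempotent and its lift.

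For a finite group $L$, let $T(L)$ be the split Grothendieck group of $p$-permutation $kL$-modules. The *constituents* of $\gamma\in T(L)$ are the indecomposable modules with non-zero coefficient in $\gamma$. For a Brauer pair $\omega=(X,b)$ of $kL$, let $Y_\omega$ be its stabilizer in $L$ and put $V(\omega)=bV(X)$, where $V(X)$ is the Brauer construction. This induces a map $T(L)\to T(Y_\omega)$. We call $\omega$ a *$\gamma$-Brauer pair* if $\gamma(\omega)\ne0$.

We regard $(kG,kH)$-bimodules as $k[G\times H]$-modules via $(g,h)m=gmh^{-1}$. For an isomorphism $\phi\colon Q\to P$ between $p$-subgroups of $H$ and $G$, put $\Delta_\phi=\{(\phi(y),y):y\in Q\}$. A $p$-permutation bimodule is *diagonal* if its indecomposable summands have vertices of this form. Equivalently, it is a summand of $k\Omega$ for a finite $G\times H$-set $\Omega$ on which $G$ and $H$ each act freely.

For blocks $A$ of $kG$ and $B$ of $kH$, let $T^\Delta(A,B)\subseteq T(G\times H)$ be spanned by the diagonal $(A,B)$-bimodules. Tensor products of bimodules induce products $\gamma\delta$. The $k$-dual induces a map $\gamma\mapsto\gamma^\circ\in T^\Delta(B,A)$, with $(\gamma\delta)^\circ=\delta^\circ\gamma^\circ$. One calls $\gamma\in T^\Delta(A,B)$ a *$p$-permutation equivalence* if $\gamma\gamma^\circ=[A]$ and $\gamma^\circ\gamma=[B]$. A star denotes the antipode of a group algebra or the contragredient of a module.

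**Theorem 1** (Boltje–Perepelitsky). *Let $\gamma\in T^\Delta(A,B)$ satisfy $\gamma\gamma^\circ=[A]$.*

*(a) Then $\gamma^\circ\gamma=[B]$.*

*(b) The $\gamma$-Brauer pairs are the pairs $\omega$ with $M(\omega)\neq0$ for some constituent $M$ of $\gamma$. They are closed under conjugation and under taking smaller pairs. The maximal ones form a single $G\times H$-conjugacy class.*

*(c) A $\gamma$-Brauer pair $(\Delta_\phi,e\otimes f^*)$, with $\phi\colon E\to D$, is maximal if and only if $(D,e)$ is a maximal $A$-Brauer pair, if and only if $(E,f)$ is a maximal $B$-Brauer pair. In that case $D$ and $E$ are defect groups of $A$ and $B$, and $\phi$ is an isomorphism between the fusion systems associated with $(E,f)$ and $(D,e)$.*

This contains the main theorem [BP, Theorem 1.1], under the weaker one-sided hypothesis, together with [BP, Theorem 1.4(b)]. We prove it in Sections 2–4. Section 5 derives the rest of Theorems 1.2–1.6 of [BP]. No result of [BP] is assumed.

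### Previous work

Puig [P] proved that splendid Rickard equivalences preserve defect groups and fusion systems. Boltje and Xu [BX] introduced $p$-permutation equivalences, assuming a common local structure. Theorem 1 is due to [BP], whose proof is the only one I know. Later developments include [BM], [M] and [Y].

The proof of [BP, Theorem 1.1] runs through Sections 5–11 of that paper. Its central step, Lemma 10.4 with Corollary 10.5, shows that a local character of $\gamma$ which is non-zero on the stabilizer of a Brauer pair stays non-zero on the centralizer. That step rests on the extended tensor products, extended Hom functors and adjunctions developed in Section 6. Passing from $A$ to $B$ takes a rank computation in Theorem 10.11(c) and a further uniqueness argument in Lemma 10.12. Statement (a) is obtained afterwards, in Section 12.

### What is new

The contribution is the proof, which has two main simplifications.

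1. **One norm count replaces the central step.** Averaging a character identity over an inertia group shows that a positive combination of the norms of the local characters equals a certain number $r$ of orbits. By Clifford's theorem one term is already at least $r$, so all other terms vanish. The value $r$ and the lower bound occur in [BP, Propositions 11.8–11.9], after the main theorem. Here they come first and prove it.

2. **Symmetry comes at no extra cost.** The argument applies unchanged to an equation $\sum_i\gamma_i\gamma_i^\circ=[A]$, and shows that only one $\gamma_i$ is non-zero. Such equations also arise for sums and products of blocks ([BP, Theorem 10.10], [Y]). We observe that $[B]=\gamma^\circ\gamma+\delta\delta^\circ$ for $\delta=[B]-\gamma^\circ\gamma$. This gives (a) in a few lines and removes all three of the symmetry arguments mentioned above.

The proof also needs neither characters of height zero nor Alperin's fusion theorem.

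From [BP] I keep the plan of localizing $\gamma\gamma^\circ=[A]$, isolating one summand by integrality, and descending from maximal pairs. Lemma 3 is a form of the Boltje–Danz formula [BD, Theorem 3.3], as refined in [BP, Theorem 7.5]; a related Brauer character formula is in [BY, §2]. Equation (2) is a coherence relation of the kind studied by Boltje–Carman and McHugh (see [M]). The idempotent argument in Step 1 goes back to Osima [O]. All of these are proved below in the form needed.

## 2. Preliminaries

Besides basic ordinary and Brauer character theory, the proof of Theorem 1 uses the following standard facts; see [B1], [L] and [NT]. Here $V$ is a $p$-permutation $kL$-module and $X\le L$ is a $p$-subgroup.

**(F1)** Write $\chi_V$ for the ordinary character of the $p$-permutation lift of $V$. Lifting commutes with restriction, induction, tensor products, duals, multiplication by block idempotents, and coinvariants $V_N$ for $N\trianglelefteq L$. In particular, $\chi_{V_N}(xN)=|N|^{-1}\sum_{n\in N}\chi_V(xn)$.

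**(F2)** One has $(k\Omega)(X)=k[\Omega^X]$. The module $V(X)$ is isomorphic to a summand of $\operatorname{Res}_{N_L(X)}V$. There are canonical identifications
$$V^*(X)=V(X)^*,\qquad (aV)(X)=\operatorname{Br}_X(a)V(X),\qquad V(X)(R)=V(XR)$$
for $X$-stable idempotents $a\in kL$ and $p$-subgroups $R\le N_L(X)$. If $V$ is indecomposable, then $V(X)\ne0$ exactly when $X$ lies in a vertex, and $V(X)$ is the Green correspondent of $V$ when $X$ is a vertex.

**(F3)** If a $p$-element $u$ commutes with a $p$-regular element $s$, then $\chi_V(us)=\chi_{V(\langle u\rangle)}(s)$. (On $\langle u\rangle\times\langle s\rangle$, the module $V$ is a sum of modules $k[\langle u\rangle/R]\otimes\lambda$ with $\dim\lambda=1$, for which this is clear.)

**(F4)** (Burry–Carlson–Puig, [NT, Theorem 4.4.6].) If $V$ is indecomposable and $\operatorname{Res}_{N_L(X)}V$ has an indecomposable summand with vertex $X$, then $V$ has vertex $X$.

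**(F5)** (Alperin–Broué [AB].) A Brauer pair $(X',b')$ contains a unique pair $(X,b)$ for each $X\le X'$. If $X\trianglelefteq X'$, containment means that $b$ is $X'$-stable and $\operatorname{Br}_{X'}(b)b'=b'$. The maximal pairs of a block are conjugate, and their groups are its defect groups.

For $\gamma\in T(L)$, put
$$\mu_\omega=\chi_{\gamma(\omega)},\qquad \operatorname{supp}\gamma=\{\omega: M(\omega)\ne0\text{ for some constituent }M\text{ of }\gamma\}.$$
Thus $\mu_\omega$ is a virtual character of $Y_\omega$, and
$$\mu_\omega\neq0\ \Longrightarrow\ \gamma(\omega)\ne0\ \Longrightarrow\ \omega\in\operatorname{supp}\gamma .$$

If $\omega=(X,b)$ and $R\le Y_\omega$ is a $p$-subgroup, then (F2) and (F5) give
$$V(\omega)(R)\cong\bigoplus_{\omega'=(XR,b')\ge\omega}V(\omega')\tag{1}$$
as $kC_L(XR)$-modules. Hence by (F3), for a $p$-element $u\in Y_\omega$ and a $p$-regular $s\in C_L(X\langle u\rangle)$,
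$$\mu_\omega(us)=\sum_{\omega'=(X\langle u\rangle,b')\ge\omega}\mu_{\omega'}(s).\tag{2}$$

**Lemma 2.** *Let $\omega=(X,b)$ be maximal in $\operatorname{supp}\gamma$. The constituents $M$ with $M(\omega)\ne0$ have vertex $X$ and satisfy $M(X)\cong\operatorname{Ind}_{Y_\omega}^{N_L(X)}M(\omega)$. Their modules $M(\omega)$ are pairwise non-isomorphic projective indecomposable $k[Y_\omega/X]$-modules. In particular, $\mu_\omega\ne0$.*

*Proof.* By (1) and maximality, $M(\omega)(R)=0$ for all $p$-subgroups $X<R\le Y_\omega$. So $M(\omega)$ is projective over $k[Y_\omega/X]$.

Put $N=N_L(X)$. Then
$$\operatorname{Ind}_{Y_\omega}^N M(\omega)\cong\bigoplus_{n\in N/Y_\omega}{}^nb\,M(X)$$
is a non-zero projective $k[N/X]$-module. It is a summand of $M(X)$, hence of $\operatorname{Res}_NM$. By (F4), $M$ has vertex $X$. Its Green correspondent $M(X)$ is indecomposable, so it equals this induced module. Therefore $M(\omega)$ is indecomposable and determines $M$. Finally, the characters of projective indecomposable modules are linearly independent. ∎

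## 3. The local character of a product

A *link* $\omega=(P,e,\phi,Q,f)$ is a Brauer pair of $k[G\times H]$ of the form $(\Delta_\phi,e\otimes f^*)$, with $\phi\colon Q\to P$. Its *left end* is $(P,e)$ and its *right end* is $(Q,f)$. Its stabilizer in $H=1\times H$ is $C_\omega:=C_H(Q)$.

The subpairs of a link are links. They are obtained by restricting $\phi$ and taking the corresponding subpairs of the two ends. This follows from (F5) along a subnormal chain, since $\operatorname{Br}_{\Delta_\phi}(a\otimes a')=\operatorname{Br}_P(a)\otimes\operatorname{Br}_Q(a')$ for $a\in(kG)^P$ and $a'\in(kH)^Q$.

Let $\gamma\in T^\Delta(A,B)$. By (F2), every element of $\operatorname{supp}\gamma$ is a link whose ends belong to $A$ and $B$. Moreover,
$$\mu_\omega(g,h)=0\quad\text{if exactly one of }g,h\text{ is }p\text{-regular}.\tag{3}$$
Indeed, the $p$-part of $(g,h)$ then has no fixed point on a set on which $G$ and $H$ act freely, so (F3) applies.

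Fix a Brauer pair $(P,e)$ of $kG$, and put
$$C=C_G(P),\qquad I=N_G(P,e),\qquad \Gamma=\{(g,g')\in I\times I: gC=g'C\}.$$
Then $\Gamma$ is the stabilizer of the Brauer pair $(\Delta P,e\otimes e^*)$, where $\Delta P=\Delta_{\mathrm{id}_P}$. Let $\Lambda$ be the set of links with left end $(P,e)$. The group $C\times1$ fixes each of them.

**Lemma 3.** *For diagonal $(kG,kH)$-bimodules $M,N$, there is an isomorphism of $k\Gamma$-modules*
$$(M\otimes_{kH}N^\circ)(\Delta P,e\otimes e^*)\cong\Bigl(\bigoplus_{\omega\in\Lambda}M(\omega)\otimes_k N(\omega)^*\Bigr)_H ,$$
*where $(g,g',h)\in\Gamma\times H$ acts on the direct sum as $(g,h)\otimes(g',h)$.*

*Proof.* Put $V=N^*$, so that $M\otimes_{kH}N^\circ=(M\otimes_k V)_H$. Let $\phi$ run over all isomorphisms from subgroups of $H$ onto $P$. The rule $(m,v)\mapsto m\otimes v$ on $\Delta_\phi$-fixed vectors induces a map
$$\Bigl(\bigoplus_\phi M(\Delta_\phi)\otimes V(\Delta_\phi)\Bigr)_H\longrightarrow\bigl((M\otimes V)_H\bigr)(\Delta P).$$
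It is well defined because a relative trace in either argument gives a relative trace in $(M\otimes V)_H$. It is $\Gamma$-equivariant and natural in $M$ and $V$. So it suffices to prove bijectivity when $M=k\Omega$ and $V=k\Omega'$, with $G$ and $H$ acting freely on both sets.

The $H$-orbit of $(a,a')\in\Omega\times\Omega'$ is $\Delta P$-fixed exactly when, for each $x\in P$, some $(x,h_x)$ fixes both $a$ and $a'$. By freeness, $h_x$ is unique and $x\mapsto h_x$ is an injective homomorphism. Thus the union of the fixed orbits is $\bigsqcup_\phi\Omega^{\Delta_\phi}\times\Omega'^{\Delta_\phi}$. This proves bijectivity.

Now multiply by $e\otimes e^*$ and decompose each factor according to the blocks of $kC_H(Q)$, where $Q$ is the domain of $\phi$. The resulting terms are $M(P,e,\phi,Q,f)\otimes N(P,e,\phi,Q,f')^*$. Those with $f\ne f'$ have zero $C_H(Q)$-coinvariants, since $ff'=0$. ∎

The direct sum in Lemma 3 is a sum of modules induced from stabilizers of links. Its character at $(g,g',h)$ is therefore the sum of $\chi_{M(\omega)}(g,h)\overline{\chi_{N(\omega)}(g',h)}$ over the links $\omega$ fixed by $(g,h)$. Average over $H$ using (F1), extend bilinearly, and collect $H$-orbits. The character of $(\gamma\gamma^\circ)(\Delta P,e\otimes e^*)$ is then $\sum_{\omega\in\Lambda/H}\theta_\omega$, where
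$$\theta_\omega(g,g')=\frac1{|C_\omega|}\sum_{h\,:\,(g,h)\in Y_\omega}\mu_\omega(g,h)\,\overline{\mu_\omega(g',h)}\qquad\bigl((g,g')\in\Gamma\bigr).\tag{4}$$

## 4. Proof of Theorem 1

**Proposition 4.** *Let $B_i$ be blocks of $kH_i$, for finitely many finite groups $H_i$ of exponent dividing $\exp(G\times H)$. Suppose that $\gamma_i\in T^\Delta(A,B_i)$ satisfy $\sum_i\gamma_i\gamma_i^\circ=[A]$. Then exactly one $\gamma_i$ is non-zero. For this $i$:*

*(i) $\operatorname{supp}\gamma_i$ is the set of $\gamma_i$-Brauer pairs, and is closed under taking smaller pairs;*

*(ii) each $A$-Brauer pair is the left end of exactly one $H_i$-orbit in $\operatorname{supp}\gamma_i$.*

*Proof.* We keep links with different indices distinct. For a link $\omega$ of index $i$, the character $\mu_\omega$ is computed from $\gamma_i$, and "orbit" means $H_i$-orbit. Call $\omega$ *active* if $\mu_\omega\ne0$.

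Fix an $A$-Brauer pair $(P,e)$ and use the notation of Section 3. We have $A(\Delta P,e\otimes e^*)=kCe$. Its character $\theta(g,g')$ is the trace of $a\mapsto gag'^{-1}$ on $KCe$. The hypothesis gives
$$\theta=\sum_\omega\theta_\omega,\tag{5}$$
where $\omega$ runs over representatives of the orbits of links, of any index, with left end $(P,e)$.

**Step 1. Exactly one representative has $\mu_\omega\ne0$ on $C\times C_\omega$.**

Write this restriction as $\sum_{\chi\in\operatorname{Irr}(C,e)}\chi\times\overline{\psi_{\omega,\chi}}$, with virtual characters $\psi_{\omega,\chi}$ of $C_\omega$. On $C\times C$ we have $\theta=\sum_\chi\chi\times\overline\chi$. So (4) and (5) give
$$\sum_\omega\langle\psi_{\omega,\chi},\psi_{\omega,\chi'}\rangle=\delta_{\chi,\chi'}.$$
Norms of virtual characters are non-negative integers. Hence each $\chi$ has $\psi_{\omega,\chi}\neq0$ for exactly one $\omega$.

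Choose $\omega_0$ such that $\Xi=\{\chi:\psi_{\omega_0,\chi}\ne0\}$ is non-empty. The $\psi_{\omega_0,\chi}$ with $\chi\in\Xi$ are orthonormal, so $\theta_{\omega_0}=\sum_{\chi\in\Xi}\chi\times\overline\chi$ on $C\times C$. The central idempotent of $KCe$ belonging to $\Xi$ is therefore
$$e_\Xi=\frac1{|C|}\sum_{g\in C}\theta_{\omega_0}(g,1)\,g^{-1}.$$

By (3) and (4), $\theta_{\omega_0}(g,g')=0$ if exactly one of $g,g'$ is $p$-regular. So only $p$-regular $g$ contribute to $e_\Xi$. For such $g$ and a Sylow $p$-subgroup $R$ of $C$,
$$\frac{\theta_{\omega_0}(g,1)}{|R|}=\frac1{|R|}\sum_{x\in R}\theta_{\omega_0}(g,x)=\sum_{\chi\in\Xi}\chi(g)\langle1_R,\chi|_R\rangle\in\mathcal O.$$
Thus $e_\Xi\in\mathcal OC$. Since $e$ is a block idempotent, $e_\Xi=e$. So $\Xi=\operatorname{Irr}(C,e)$, which proves Step 1.

**Step 2. The only active representative is $\omega_0$.**

Let $r$ be the number of $I$-orbits on $\operatorname{Irr}(C,e)$. Evaluate (5) at $(g,g)$ and average over $g\in I$. The left side becomes $\dim(KCe)^I=\dim Z(KCe)^I=r$. By (4),
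$$r=\sum_\omega\frac{|Y_\omega|}{|I|\,|C_\omega|}\,\langle\mu_\omega,\mu_\omega\rangle_{Y_\omega}.\tag{6}$$

By the uniqueness in Step 1, $I\times1$ preserves the orbit of $\omega_0$. Hence the projection $Y_{\omega_0}\to I$ is onto. Its kernel is $1\times C_{\omega_0}$, so the coefficient belonging to $\omega_0$ in (6) is $1$.

Also by Step 1, each $\chi\in\operatorname{Irr}(C,e)$ lies under some irreducible constituent of $\mu_{\omega_0}$. By Clifford's theorem for $C\times1\trianglelefteq Y_{\omega_0}$, each irreducible constituent lies over just one $I$-orbit. Therefore $\langle\mu_{\omega_0},\mu_{\omega_0}\rangle\ge r$.

All terms of (6) are non-negative. So equality holds, and all other $\mu_\omega$ vanish.

**Step 3. If $\omega<\omega'$ and $\omega'$ is active, then $\omega$ is active.**

Let $\Delta<\Delta'$ be the groups of the two links. By induction we may assume that the index is $p$. Then $\Delta'=\Delta\langle u\rangle$ with $u\in Y_\omega$.

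Apply Steps 1 and 2 at the left end of $\omega'$. On $C_{\omega'}$ they give
$$\mu_{\omega'}(1,-)=\sum_\chi\chi(1)\overline{\psi_{\omega',\chi}}\ne0 .$$
By (3), $\mu_{\omega'}$ is therefore non-zero at some $p$-regular element of the centralizer of $\Delta'$.

By (2), the function $s\mapsto\mu_\omega(us)$ on the $p$-regular elements of this centralizer is a sum of virtual Brauer characters from distinct blocks. The summand coming from $\omega'$ is non-zero. Hence $\mu_\omega\neq0$.

**Step 4. Conclusion.**

Maximal elements of $\operatorname{supp}\gamma_i$ are active by Lemma 2, so all its elements are active by Step 3. Thus the active links of index $i$, the $\gamma_i$-Brauer pairs and $\operatorname{supp}\gamma_i$ coincide.

If $\gamma_i\ne0$, its support contains the link with trivial group, whose left end is $(1,1_A)$. By Step 2 this happens for exactly one $i$. Statements (i) and (ii) now follow from Steps 3 and 2. ∎

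**Proof of Theorem 1.** Put $\delta=[B]-\gamma^\circ\gamma$. Then $\delta^\circ=\delta$, and $\gamma\gamma^\circ=[A]$ gives $\delta^2=\delta$. Hence
$$[B]=\gamma^\circ(\gamma^\circ)^\circ+\delta\delta^\circ .$$
As $\gamma^\circ\ne0$, Proposition 4 applied to $B$ gives $\delta=0$. This proves (a).

Now Proposition 4 applies to both $\gamma$ and $\gamma^\circ$. By (F2), their supports correspond under reversal of links. So the $\gamma$-Brauer pairs form the set $\operatorname{supp}\gamma$, which is closed under conjugation and under taking smaller pairs, and:

> $(\ast)$ Each $A$-Brauer pair is the left end of exactly one $H$-orbit of $\gamma$-Brauer pairs. Each $B$-Brauer pair is the right end of exactly one $G$-orbit of $\gamma$-Brauer pairs.

Let $\omega$ be a $\gamma$-Brauer pair with left end $(P,e)$, and suppose $(P,e)\le(P',e')$. Choose a $\gamma$-Brauer pair $\omega'$ with left end $(P',e')$. Its subpair with left end $(P,e)$ is $H$-conjugate to $\omega$ by $(\ast)$. So an $H$-conjugate of $\omega'$ contains $\omega$.

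It follows that $\omega$ is maximal exactly when its left end is maximal. The same holds for right ends by symmetry. Maximal $A$-Brauer pairs are conjugate, so by $(\ast)$ the maximal $\gamma$-Brauer pairs are conjugate. This proves (b), and all of (c) except the assertion on fusion.

Let $(D,e,\phi,E,f)$ be a maximal $\gamma$-Brauer pair. For $Q\le E$, denote its corresponding subpair by
$$\omega_Q=(\phi(Q),e_{\phi(Q)},\phi|_Q,Q,f_Q).$$
A morphism $Q\to E$ in the fusion system of $B$ is a conjugation map $c_h$ with ${}^h(Q,f_Q)\le(E,f)$. For such $h$, the $\gamma$-Brauer pairs ${}^{(1,h)}\omega_Q$ and $\omega_{{}^hQ}$ have the same right end. By $(\ast)$, there is $g\in G$ with ${}^{(g,h)}\omega_Q=\omega_{{}^hQ}$. This gives
$${}^g(\phi(Q),e_{\phi(Q)})\le(D,e)\qquad\text{and}\qquad \phi c_h\phi^{-1}=c_g\ \text{ on }\phi(Q).$$
So $\phi$ carries morphisms for $B$ to morphisms for $A$. By symmetry, $\phi^{-1}$ does the converse. ∎

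## 5. The other main theorems of [BP]

Let $\gamma\in T^\Delta(A,B)$ be a $p$-permutation equivalence and $\omega=(P,e,\phi,Q,f)$ a $\gamma$-Brauer pair. Keep $C,I,\Gamma$ as above, and put
$$C'=C_H(Q),\qquad J=N_H(Q,f),\qquad Y=Y_\omega,\qquad\Delta=\Delta_\phi .$$
Steps 1 and 2, applied to $\gamma$ and $\gamma^\circ$, have shown the following.

**(I)** On $C\times C'$ we have $\mu_\omega=\sum_\chi\chi\times\overline{\psi_\chi}$, where $\chi\mapsto\psi_\chi$ is a bijection with signs from $\operatorname{Irr}(C,e)$ to $\operatorname{Irr}(C',f)$.

**(II)** $Y$ projects onto both $I$ and $J$. It therefore identifies $I/C$ with $J/C'$, and $I/PC\cong Y/(C\times C')\Delta\cong J/QC'$.

**(III)** Over each $I$-orbit on $\operatorname{Irr}(C,e)$ lies exactly one irreducible constituent of $\mu_\omega$, and its multiplicity is $\pm1$. This is the equality case in Step 2.

In 5.3 and 5.4 we use one more standard fact ([NT, Chapter 5], [L, Chapter 6]).

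**(F6)** If $kCe$ has defect group $Z(P)$, its image in $k[C/Z(P)]$ is a block of defect zero. So $kCe$ has a unique simple module. This lifts to the unique character $\zeta\in\operatorname{Irr}(C,e)$ that is trivial on $Z(P)$, the *canonical character*. If $(P,e)$ is maximal, then $kCe$ has defect group $Z(P)$ and $I/PC$ is a $p'$-group.

### 5.1 Finiteness ([BP, Theorem 1.4(a)])

*There are only finitely many $p$-permutation equivalences between $A$ and $B$.*

*Proof.* By (III), every $\mu_\omega$ has norm at most $|G|$. So there are finitely many possible families $(\mu_\omega)_\omega$. The family determines $\gamma$, by Lemma 2 applied to a difference. ∎

### 5.2 Local equivalences ([BP, Theorem 1.3(a),(b)])

*Let $C\le S\le I$ and $C'\le S'\le J$ correspond under (II), and put $Y_S=Y\cap(S\times S')$. Then*
$$\gamma_S=\operatorname{Ind}_{Y_S}^{S\times S'}\operatorname{Res}_{Y_S}\gamma(\omega)$$
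*is a $p$-permutation equivalence between $kSe$ and $kS'f$.*

*Proof.* Taking fixed points, restricting and inducing all preserve the property that point stabilizers meet $G\times1$ and $1\times H$ trivially. So the constituents of $\gamma_S$ are diagonal $(kSe,kS'f)$-bimodules.

Split the sum in Lemma 3 into $\Gamma\times H$-orbits and extend bilinearly. For $\gamma\gamma^\circ$, only the orbit of $\omega$ contributes, by $(\ast)$. The stabilizer of $\omega$ is
$$W=\{(g,g',h):(g,h),(g',h)\in Y\},$$
which maps onto $\Gamma$ with kernel $C'$. Hence $[kCe]=(\gamma(\omega)\otimes\gamma(\omega)^*)_{C'}$ in $T(\Gamma)$.

Since $Y_S$ projects onto $S'$, Mackey's formula for the following tensor product has a single term:
$$\gamma_S\otimes\gamma_S^*=\operatorname{Ind}_{W\cap(S\times S\times S')}^{S\times S\times S'}\bigl(\gamma(\omega)\otimes\gamma(\omega)^*\bigr).$$
Taking $S'$-coinvariants gives
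$$\gamma_S\gamma_S^\circ=\operatorname{Ind}_{\Gamma\cap(S\times S)}^{S\times S}[kCe]=[kSe].$$
The last equality holds because $S\times S$ permutes the summands of $kSe=\bigoplus_{s\in S/C}s\,kCe$ transitively, and $kCe$ has stabilizer $\Gamma\cap(S\times S)$. The equation $\gamma_S^\circ\gamma_S=[kS'f]$ follows by symmetry. ∎

### 5.3 The maximal module ([BP, Theorems 1.2 and 1.3(c),(d)])

*Let $\omega$ be maximal. Every constituent of $\gamma$ has a vertex contained in $\Delta$. Exactly one constituent $M$ has vertex $\Delta$, and its coefficient is $\pm1$. Moreover $\gamma(\omega)=\pm[M(\omega)]$ with $M(\omega)$ indecomposable.*

*The bimodule $\operatorname{Ind}_{Y_S}^{S\times S'}M(\omega)$ induces a Morita equivalence between $kSe$ and $kS'f$. The bimodule $\operatorname{Ind}_{N_{G\times H}(\Delta)}^{N_G(P)\times N_H(Q)}M(\Delta)$ induces one between the Brauer correspondents of $A$ and $B$. The same holds for their lifts to $\mathcal O$.*

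*Proof.* A constituent $M$ with vertex $X$ has $M(X,b)\ne0$ for some $b$. By Theorem 1(b), $(X,b)$ is conjugate to a subpair of $\omega$. Thus $M$ has a vertex in $\Delta$, and it has vertex $\Delta$ exactly when $M(\omega)\neq0$. So $\gamma(\omega)=\sum n_M[M(\omega)]$, summed over the constituents with vertex $\Delta$, where $n_M$ is the coefficient of $M$ in $\gamma$.

Put $Z=Z(P)\times1$. The normal $p$-subgroup $Z\Delta$ of $Y$ contains $Z(P)\times Z(Q)$. By Lemma 2, the modules $U_M=M(\omega)_Z$ are projective over $k[Y/Z\Delta]$ and have pairwise non-isomorphic simple heads.

By (F6), each $U_M$ is semisimple over $(C\times C')\Delta$, and this subgroup has $p'$-index in $Y$. By Maschke's argument $U_M$ is semisimple, hence simple. The $\chi_{U_M}$ are therefore distinct irreducible characters, of defect zero for $Y/Z\Delta$.

Now $\sum n_M\chi_{U_M}$ is the part of $\mu_\omega$ that is trivial on $Z$, that is, the part lying over $\zeta$. By (III), it is plus or minus one irreducible character. So there is just one $M$, and $n_M=\pm1$.

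Thus $\gamma_S=\pm[M_S]$ for $M_S=\operatorname{Ind}_{Y_S}^{S\times S'}M(\omega)$. By 5.2 and Krull–Schmidt, $M_S$ and $M_S^\circ$ are inverse bimodules, and so are their lifts.

Finally, take $S=I$. Induction from $I$ to $N_G(P)$ is a Morita equivalence from $\mathcal OIe$ to the Brauer correspondent of $A$ (Fong–Reynolds, [NT, Theorem 5.5.12]), and likewise for $J$. The composite equivalence is given by $\operatorname{Ind}_Y^{N_G(P)\times N_H(Q)}M(\omega)$. By Lemma 2, this is the stated bimodule. ∎

### 5.4 Külshammer–Puig classes ([BP, Theorem 1.5])

Suppose that $kCe$ has defect group $Z(P)$. Its simple module $V$ becomes a $kPC$-module with $P$ acting trivially. This action extends to a projective representation $\rho$ of $I$ whose normalized cocycle $\alpha$ is inflated from $I/PC$. The *Külshammer–Puig class* of $(P,e)$ is $[\alpha]\in H^2(I/PC,k^\times)$.

*In this situation $kC'f$ has defect group $Z(Q)$, and the isomorphism $I/PC\cong J/QC'$ of (II) identifies the two Külshammer–Puig classes.*

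*Proof.* By 5.2 with $S=C$ and Theorem 1, the defect groups of $kC'f$ have order $|Z(P)|=|Z(Q)|$. They contain the central subgroup $Z(Q)$, so they equal it. Let $V',\rho',\alpha'$ be the data for $(Q,f)$.

The canonical character $\zeta$ is $I$-stable. Let $\eta$ be the constituent of $\mu_\omega$ over $\zeta$. By (I) and (III), $\eta|_{C\times C'}=\zeta\times\overline\xi$ for some $\xi\in\operatorname{Irr}(C',f)$. The kernel of $\eta$ contains $\Delta$ and $Z(P)\times1$, hence also $1\times Z(Q)$. So $\xi$ is canonical.

Reducing $\eta$ modulo $p$ gives a representation $\tau$ of $Y$ on $V\otimes V'^*$ that agrees with $\rho\otimes\rho'^*$ on $N=(C\times C')\Delta$. By Schur's lemma, $\tau$ and $(\rho\otimes\rho'^*)|_Y$ differ by a scalar function that is constant on cosets of $N$. Hence $\alpha\alpha'^{-1}$ is a coboundary on $Y/N$. ∎

### 5.5 Rickard equivalences and isotypies ([BP, Theorem 1.6])

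A splendid Rickard equivalence is a bounded complex of diagonal bimodules whose two products with its dual are homotopy equivalent to $A$ and $B$. Its Euler characteristic is a $p$-permutation equivalence, because Euler characteristics are homotopy invariant and respect products and duals.

For isotypies, fix a maximal $\gamma$-Brauer pair $(D,e,\phi,E,f)$ with subpairs $\omega_Q$. For $Q\le E$, a class function $\psi$ of $C_H(Q)$ and $g\in C_G(\phi(Q))$, put
$$\Phi_Q(\psi)(g)=\frac1{|C_H(Q)|}\sum_{h\in C_H(Q)}\mu_{\omega_Q}(g,h)\psi(h).$$
For a $p$-element $x$ and a block $b$ of its centralizer, $d^{(x,b)}\chi$ denotes the $b$-component of the function $s\mapsto\chi(xs)$ on $p$-regular elements of that centralizer, extended by zero.

*Together with $\phi$, the maps $\Phi_Q$ form an isotypy. That is, they are perfect isometries between the blocks $f_Q$ and $e_{\phi(Q)}$, they are equivariant under conjugation of the $\omega_Q$, and*
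$$d^{(x,e_{\phi(Q')})}\circ\Phi_Q=\Phi_{Q'}\circ d^{(y,f_{Q'})}$$
*for $y\in C_E(Q)$, $x=\phi(y)$ and $Q'=Q\langle y\rangle$.*

*Proof.* The maps are isometries by (I). They are perfect because the character of a bimodule that is projective on each side is perfect [B2, Proposition 1.2]. Equivariance holds because the Brauer construction commutes with conjugation.

For the last identity, let $s\in C_G(\phi(Q'))$ be $p$-regular. Let $v$ run over representatives of the classes of $p$-elements of $C_H(Q)$, with $y$ among them. Decomposing $h$ into its $p$-part and $p'$-part and using (2), we get
$$\Phi_Q(\psi)(xs)=\sum_v\frac1{|C_H(Q\langle v\rangle)|}\sum_t\sum_{\nu}\mu_\nu(s,t)\,\psi(vt).$$
Here $t$ runs over the $p$-regular elements of $C_H(Q\langle v\rangle)$, and $\nu\ge\omega_Q$ runs over the $\gamma$-Brauer pairs with group $\Delta_{\phi|_Q}\langle(x,v)\rangle$.

Taking the $e_{\phi(Q')}$-component retains exactly those $\nu$ that have the same left end as $\omega_{Q'}$. By $(\ast)$, such a $\nu$ equals ${}^{(1,h)}\omega_{Q'}$ for some $h\in H$. Since both $\nu$ and $\omega_{Q'}$ contain $\omega_Q$, we get $h\in C_H(Q)$, and $v=hyh^{-1}$. Hence $v=y$, $h\in C_H(Q')$ and $\nu=\omega_{Q'}$. What remains is
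$$\frac1{|C_H(Q')|}\sum_t\mu_{\omega_{Q'}}(s,t)\,\psi(yt).$$
This equals $\Phi_{Q'}(d^{(y,f_{Q'})}\psi)(s)$, because $\Phi_{Q'}$ annihilates the components in all other blocks. At $p$-singular $s$ both sides of the identity vanish, by (3). ∎
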